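\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}

\title[A local-global principle for $R$-equivalence]{The Local-Global Principle for $R$-Equivalence of Galois Extensions of Class Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field, and let $G$ be a $p$-group of nilpotency class two with $d$ generators and exponent $q$, where $p$ is odd. We prove a local-global principle for $R$-equivalence of $G$-extensions of $K$, and compute the set of classes in terms of the Bogomolov multiplier of $G$. We assume either that no $p$-adic completion of $K$ contains $\mu_p$, or that $p>2d$ and $\mu_q\subset K(\mu_p)$.
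\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with absolute Galois group $\Gamma$, and let $G$ be a finite group. The $G$-Galois algebras over $K$ are classified by the set $H^1(K,G)$ of continuous homomorphisms $\rho\colon\Gamma\to G$ up to conjugacy. A \emph{rational family} is a $G$-torsor over a nonempty open subset of an affine space over $K$, and its \emph{members} are its fibres over $K$-points. Membership in a common family generates an equivalence relation on $H^1(K,G)$, called \emph{$R$-equivalence}. It corresponds to Manin's relation of the same name on the variety $\mathrm{SL}_n/G$. One would like to compute $H^1(K,G)/R$, to know whether $R$-equivalence can be tested over the completions of $K$, and to find how many families are needed to exhaust $H^1(K,G)$.

If $G$ has a generic polynomial, one family suffices (cf.\ \cite[Ch.~5]{JLY}). For abelian $G$, the classes are computed by the flasque resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CTS1}, \cite{CTS2}. Over local fields, $R$-equivalence of $G$-covers was studied by Gille \cite{Gille}. Harpaz and Wittenberg \cite{HW} showed for supersolvable $G$ that the Brauer--Manin obstruction determines which local extensions come from global ones, and this obstruction can be nontrivial at primes dividing $|G|$ \cite{DLN}. Their theorem does not say when two global extensions lie in one family. The parametrization of extensions of a fixed number field is discussed in \cite{DKLN} and \cite{KN}; in particular, \cite{DKLN} records Schneps's example of $\Z/8\Z$, which has a parametric polynomial over $\Q$ but no generic one.

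Groups of nilpotency class two are a natural test case, since they include Saltman's counterexamples to Noether's problem over $\mathbb C$ \cite{Sal}. For such a group, put
\[
B=\frac{\ker\bigl(\wedge^2G^{\rm ab}\to[G,G]\bigr)}{\langle\,\bar g\wedge\bar h \ :\ gh=hg\,\rangle},
\]
where the map is given by commutators. The group $B$ is dual to the Bogomolov multiplier of $G$ (cf.\ \cite{Bog}). When $B\ne0$, there is no generic polynomial over any field of characteristic zero. We show that $B$ also governs the arithmetic problem.

From now on, $p$ is an odd prime and $G$ is a $p$-group of class at most two, with $d$ generators and exponent $q$. We let $S$ denote the set of places $v\mid p$ of $K$ such that $\mu_p\subset K_v$. If $v$ is finite and $\mu_q\subset K_v$, a primitive $q$th root of unity identifies $H^2(K_v,M)$ with $M$ for every finite trivial module $M$ killed by $q$. (If $\mu_q\subset K$, we use the same root at all places.) The class $\frac12\rho^{\rm ab}\cup\rho^{\rm ab}\in H^2(K_v,\wedge^2G^{\rm ab})$ then defines an element $\inv_v(\rho)\in B$; see \S3.

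\medskip
\noindent\textbf{Theorem.} \emph{Assume that one of the following holds:}

(i) \emph{$S$ is empty;}

(ii) \emph{$p>2d$ and $\mu_q\subset K(\mu_p)$.}

\noindent\emph{Then $(\inv_v)_{v\in S}$ induces an injection
\[
H^1(K,G)/R\longrightarrow B^S .
\]
It is surjective if $\mu_p\not\subset K$, and its image consists of the tuples with sum zero if $\mu_p\subset K$. Each $R$-equivalence class is the set of members of a single geometrically connected rational family.}
\medskip

So, two $G$-extensions that are $R$-equivalent over every completion are $R$-equivalent over $K$. The least number of rational families exhausting $H^1(K,G)$ is $|B|^{|S|}$ if $\mu_p\not\subset K$, and $|B|^{|S|-1}$ otherwise. Condition (i) always holds for $K=\Q$. Condition (ii) holds for every $K$ when $G$ has exponent $p>2d$. We do not settle the problem for arbitrary finite groups, or even for all groups of class two; the cases left open are listed in \S4.

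We obtain $R$-equivalences from the following construction. Let $N$ be a finite Galois module killed by $q$ over a field $F$ of characteristic zero. A class in $H^1(F,N)$ is \emph{elementary} if it is a sum of classes
\[
\Cor_{E/F}\,\varphi_*(y),
\]
where $E/F$ is finite, $\varphi\colon\mu_q\to N$ is defined over $E$, and $y\in E^\times/E^{\times q}=H^1(E,\mu_q)$. Elementary classes form a subgroup and are preserved by corestriction and by maps of modules. Set $Z=[G,G]$. For $g\in G$, the subgroup $N_g=\langle g,Z\rangle$ is abelian and normal, so any $\rho$ makes it a Galois module by conjugation. If $c$ is a cocycle in $N_g$ with elementary class, we call the homomorphism $c\rho$ an \emph{elementary twist} of $\rho$. This relation is symmetric, because $\rho$ and $c\rho$ act on $N_g$ in the same way.

\begin{proposition}\label{P:1}
Let $F$ be a field of characteristic zero, let $\rho_0\in H^1(F,G)$, and let $m\geq1$. There is a geometrically connected rational family over $F$ in which every $\rho$ obtained from $\rho_0$ by at most $m$ elementary twists occurs over a Zariski-dense set of $F$-points.
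\end{proposition}

The proposition is proved in \S2. In \S3 we join any two homomorphisms with the same invariants by a bounded number of elementary twists; in case (ii) this rests on Tate's description of the obstruction to the Hasse norm principle. Examples are given in \S4, and the appendix contains the linear algebra used at the places of $S$.

\section{Proof of Proposition \ref{P:1}}

Let $X$ be a $G$-torsor over a smooth $F$-rational variety $U$, let $g\in G$, and let $\mathcal N$ be the finite \'etale group scheme over $U$ obtained by twisting $N_g$ by $X$. The scheme $E=\underline{\Hom}(\mu_q,\mathcal N)$ is finite \'etale over $U$, and evaluation followed by summation gives a surjection
\[
t\colon \mathrm R_{E/U}(\mu_q)\longrightarrow\mathcal N .
\]
Put $U'=\mathrm R_{E/U}(\mathbb G_m)$. This is a dense open subset of a vector bundle over $U$, hence is smooth and $F$-rational. The $q$th power map $U'\to U'$ is a torsor under $\mathrm R_{E/U}(\mu_q)$. We push it out along $t$ and use the resulting $\mathcal N$-torsor to twist $X\times_UU'$. This produces a $G$-torsor $X'$ over $U'$ with the following properties.

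\smallskip
(a) For $u\in U(F)$, the fibres of $X'$ over $U'_u(F)$ are exactly the elementary twists of $X_u$ along $N_g$. This follows from Shapiro's lemma and Kummer theory.

(b) The fibre over $y\in U'_u(F)$ depends only on the coset $y\,U'_u(F)^q$, and this coset is Zariski-dense in the torus $U'_u$.

(c) The geometric monodromy group of $X'$ contains $N_g$ and the geometric monodromy group of $X$. To see this, restrict $X'$ to a fibre $U'_u$ and to the unit section, respectively.
\smallskip

Start with $U=\operatorname{Spec}F$ and $X=\rho_0$, and repeat the construction while $g$ runs $m$ times through the elements of $G$. The final torsor is geometrically connected by (c). Since trivial twists are allowed, (a) shows that each $\rho$ in the statement is one of its fibres.

If a given algebra occurs over a dense subset of $U(F)$, then by (a) and (b) each of its elementary twists along $N_g$ occurs over a dense subset of $U'(F)$. By induction, $\rho$ occurs over a dense set of $F$-points. We may therefore shrink the final base to an open subset of an affine space. \hfill$\Box$

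\medskip
The next lemma, a consequence of the theory of flasque resolutions, provides a supply of elementary classes.

\begin{lemma}\label{L:cyclic}
If $\Hom(N,\mu_q)$ is split by a cyclic extension of $F$, then every class in $H^1(F,N)$ is elementary.
\end{lemma}

\begin{proof}
By \cite[Proposition 1.3]{CTS2}, there is an exact sequence
\[
1\to N\to Q'\stackrel{\pi}{\longrightarrow}Q\to1
\]
with $Q$ a quasi-trivial torus and $Q'$ a flasque torus, both split by the given cyclic extension. By the Endo--Miyata theorem, $Q'$ is a direct factor of a quasi-trivial torus, so $H^1(F,Q')=0$ (cf.\ \cite{CTS1}). Thus every class is the coboundary of a point of $Q(F)$.

As $q$ kills $N$, there is $\psi\colon Q\to Q'$ with $\pi\psi=q$. The coboundary map therefore factors through $\psi_*\colon H^1(F,Q[q])\to H^1(F,N)$. It remains to note that $Q[q]$ is a product of modules $\mathrm R_{E/F}(\mu_q)$.
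\end{proof}

\section{Proof of the Main Theorem}

We begin with a standard approximation statement. Its use of completely split auxiliary primes goes back to Scholz, Reichardt and Neukirch (cf.\ \cite[Ch.~IX]{NSW}).

\begin{lemma}\label{L:approx}
Let $M$ be a finite $\Gamma$-module killed by $q$ and split by a finite Galois $p$-extension $L/K$. Let $T$ be a finite set of places containing those that are archimedean, divide $p$, or ramify in $L$. Let $c_v\in H^1(K_v,M)$ for $v\in T$. Suppose that either

{\rm(a)} $\mu_p\not\subset K$; or

{\rm(b)} $\mu_q\subset K$, $M=\Z/q\Z$, and $\sum_{v\in T}c_v\cup u=0$ in $\Z/q\Z$ for all $u\in\Hom(\Gal(L/K),\Z/q\Z)$.

\noindent Then some $c\in H^1(K,M)$ restricts to all the $c_v$ and, outside $T$, ramifies only at places that split completely in $L(\mu_q)$. In case {\rm(a)}, moreover, $H^2(K,M)\to\prod_vH^2(K_v,M)$ is injective.
\end{lemma}

\begin{proof}
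Put $M'=\Hom(M,\mu_q)$ and $Y=H^1(\Gal(L(\mu_q)/K),M')$. Only finitely many classes in $H^1(K,M')$ are unramified outside $T$. By Chebotarev's theorem, there is a finite set $T_1$ of places outside $T$, all completely split in $L(\mu_q)$, such that any of these classes that vanishes on $T_1$ lies in $Y$. By the Poitou--Tate sequence for $T\cup T_1$ \cite[Ch.~VIII, \S6]{NSW}, the class $c$ exists as soon as $(c_v)$ is orthogonal to $Y$. In case (b), this is our assumption.

In case (a), $\Gal(L(\mu_q)/K)$ has a nontrivial central element of order prime to $p$. It acts on $M'$ by a scalar that is not $1$ modulo $p$, so $Y=0$. The last assertion follows because the kernel in question is dual to a subgroup of $Y$.
\end{proof}

\subsection*{Case (i)}
Here $\mu_p\not\subset K$. Assuming $G\neq1$, we will move any $\rho$ into a proper subgroup by at most $|G|+1$ elementary twists. An elementary twist within a subgroup is also one within $G$. So, by induction, $\rho$ is joined to the trivial homomorphism by a bounded number of twists, and Proposition \ref{P:1} gives the theorem.

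By local duality and d\'evissage, $H^2(K_v,M)=0$ whenever $v\mid p\infty$ and $M$ is as in Lemma \ref{L:approx}. For $N=N_g$, let $P$ be the direct sum of all cyclic subgroups of $N$, with its natural Galois action. We have an exact sequence
\begin{equation}\label{E:P}
0\to P'\to P\to N\to0,
\end{equation}
whose terms are split by the field $L$ cut out by $\rho$.

Over any field $F\supset K$, the image of $H^1(F,P)$ is the group of elementary classes. Indeed, every $\varphi\colon\mu_q\to N$ factors through $P$. Conversely, a cyclic group of odd prime power order has cyclic automorphism group, so all classes in $H^1(F,P)$ are elementary by Shapiro's lemma and Lemma \ref{L:cyclic}. Applying the last assertion of Lemma \ref{L:approx} to $P'$, we conclude that a class in $H^1(K,N)$ is elementary provided it is elementary at every $v\nmid p\infty$.

Call a place $v\nmid p\infty$ \emph{harmless} if either $\rho$ is unramified at $v$, or $\mu_q\subset K_v$ and $\rho$ maps the decomposition group $\Gamma_v$ into some $N_g$. We first make all such places harmless.

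Fix $g\in G$, and take $T$ as in Lemma \ref{L:approx}. Suppose that $v$ is not harmless and that the image of its inertia group is generated by a conjugate $g'$ of $g$. Then $\langle g'\rangle$ is a $\Gamma_v$-stable summand of $P$. Since the residue field has cohomological dimension one, there is $c_v\in H^1(K_v,\langle g'\rangle)$ whose restriction to inertia is the inverse of $\rho$. Set $c_v=0$ at the other places of $T$. Twist $\rho$ by the image of a class $c\in H^1(K,P)$ provided by Lemma \ref{L:approx}.

The chosen places become unramified, and at the other places of $T$ the local class of $\rho$ does not change. Every newly ramified place splits completely in $L(\mu_q)$, hence is harmless. After doing this for each $g$, all places $v\nmid p\infty$ are harmless.

Now choose a maximal subgroup $G_1\subset G$ and $g\notin G_1$, and put $N=N_g$. The obstruction to lifting $\rho\bmod N$ along the surjection $G_1\to G/N$ lies in $H^2(K,N\cap G_1)$. It vanishes at the unramified places and at those dividing $p\infty$. At any other place, $\mu_q\subset K_v$ and the image of $\Gamma_v$ in $G/N$ is cyclic. By Kummer theory the local homomorphism factors through $\Z/q\Z$, so it lifts to $G_1$. By Lemma \ref{L:approx}, there is a global lift $\rho_1\colon\Gamma\to G_1$.

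At a harmless place, $\Gamma_v$ acts on $\Hom(N,\mu_q)$ through a cyclic group. By Lemma \ref{L:cyclic}, the class of the cocycle $\rho_1\rho^{-1}$ is elementary at all these places, hence is elementary. Thus $\rho_1$ is an elementary twist of $\rho$, as required. \hfill$\Box$

\subsection*{Case (ii)}
Put $A=\Z/q\Z$ and $K'=K(\mu_q)$. The degree $[K':K]$ is prime to $p$. Following Baer, we make $G$ into an $A$-module by $g+h=gh[g,h]^{-1/2}$, so that $gh=g+h+\frac12[g,h]$. Let $V=A^d$ with basis $e_1,\dots,e_d$, and let $s\colon V\to G$ be the linear map sending the basis to generators of $G$. Define
\[
\lambda\colon\wedge^2V\to Z,\qquad \lambda(x\wedge y)=[s(x),s(y)].
\]
Let $W=\ker\lambda$, and let $W_0$ be generated by the elements $x\wedge y$ that lie in $W$. The kernel of $\wedge^2V\to\wedge^2G^{\rm ab}$ is contained in $W_0$, so $B=W/W_0$.

Let $\Sigma\supset S$ be the set of finite places with $\mu_p\subset K_v$. At all other places, $H^2(K_v,M)=0$ for every finite trivial $A$-module $M$. For $v\in\Sigma$, the cup product is a perfect alternating form $\langle\ ,\ \rangle_v$ on the free $A$-module $H^1(K_v,A)$. This module has rank $2$ if $v\notin S$, and rank $[K_v:\Q_p]+2\geq p+1>2d$ if $v\in S$. For $a=\sum a_i\otimes e_i\in H^1(K_v,V)$ and $\chi\in H^1(K_v,A)$, we set
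\[
\omega_v(a)=\sum_{i<j}\langle a_i,a_j\rangle_v\,e_i\wedge e_j,\qquad
\langle\chi,a\rangle_v=\sum_j\langle\chi,a_j\rangle_v\,e_j .
\]
Then for $x\in V$ we have
\begin{equation}\label{E:change}
\omega_v(a+\chi\otimes x)=\omega_v(a)+x\wedge\langle\chi,a\rangle_v .
\end{equation}

We say that $\rho\colon\Gamma\to G$ is a \emph{lift} of $a\in H^1(K,V)$ if $\rho\equiv s\circ a$ modulo $Z$, and that $a$ is \emph{admissible} if it has a lift. Every $\rho$ is a lift of some $a$. Indeed, $H^1(K',V)\to H^1(K',G^{\rm ab})$ is surjective by Kummer theory, and we can take $\Gal(K'/K)$-invariants.

The obstruction to lifting $a$ is the class of $\frac12\lambda(a\cup a)$ in $H^2(K,Z)$. By the Albert--Brauer--Hasse--Noether theorem for $K'$, its vanishing can be tested locally. Thus,
\[
a\text{ is admissible}\iff\omega_v(a)\in W\text{ for all }v\in\Sigma .
\]
For a lift $\rho$ of $a$, the invariant $\inv_v(\rho)$ is $\omega_v(a)\bmod W_0$.

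\begin{lemma}\label{L:inv}
For $v\in\Sigma$, the map $\inv_v$ is constant on the $R$-equivalence classes of $H^1(K_v,G)$. It is zero if $v\notin S$.
\end{lemma}

\begin{proof}
The first claim follows from the residue computation that underlies the examples of Saltman and Bogomolov. Put $M=\wedge^2V/W_0$, a quotient of $\wedge^2G^{\rm ab}$. It suffices to consider a $G$-torsor $\rho$ over an open subset of the affine line over $K_v$. Let $\theta$ be the class $\frac12\rho^{\rm ab}\cup\rho^{\rm ab}$ with coefficients in $M$.

Over the completion at a closed point with uniformizer $\pi$, write $\rho^{\rm ab}=(\pi)\otimes\bar g+b$, where $b$ is unramified and $g$ generates the image of inertia. Since $\mu_q\subset K_v$, the element $g$ commutes with the image of the decomposition group. Hence $\bar g\wedge b(\sigma)=0$ in $M$ for all $\sigma$, and $\theta$ restricts to the unramified class $\frac12b\cup b$. By Faddeev's exact sequence, $\theta$ comes from $H^2(K_v,M)$. So it takes the same value at all $K_v$-points.

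If $v\notin S$, choose a basis $\alpha,\beta$ of $H^1(K_v,A)$ with $\langle\alpha,\beta\rangle_v=1$, and write
\begin{equation}\label{E:tame}
a=\alpha\otimes x+\beta\otimes y .
\end{equation}
Then $\omega_v(a)=x\wedge y$, which lies in $W_0$ whenever it lies in $W$.
\end{proof}

We call $a$ \emph{full} at $v$ if $a(\Gamma_v)=V$. Equivalently, $a_1,\dots,a_d$ are linearly independent in $H^1(K_v,A)/p$. The next lemma is the central step: it turns a condition on cup products into an elementary twist.

\begin{lemma}\label{L:norm}
Let $a$ be admissible, let $x\in V$, and let $\chi\in H^1(K,A)$. Let $L$ be the abelian extension of $K$ cut out by $\sigma\mapsto\lambda(a(\sigma)\wedge x)$, and put $L'=LK'$.

{\rm(a)} If $\chi$ is a corestriction from $L'$, then $a+\chi\otimes x$ is admissible, and each of its lifts is an elementary twist of each lift of $a$.

{\rm(b)} Suppose that $\mu_p\not\subset K$ or that $a$ is full at some place. If $a+\chi\otimes x$ is admissible, then $\chi$ is a corestriction from $L'$.
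\end{lemma}

\begin{proof}
(a) Let $\rho$ lift $a$, and write $\chi=\Cor_{L'/K}\psi$. The element $s(x)$ of $N_{s(x)}$ is fixed over $L$, and $A\simeq\mu_q$ over $L'$. So $\Cor_{L'/K}(\psi\cdot s(x))$ is an elementary class, and twisting $\rho$ by it gives a lift of $a+\chi\otimes x$. Any other lift differs from this one by an element of $H^1(K,Z)$, which is elementary by Lemma \ref{L:cyclic}.

(b) Represent the restriction of $\chi$ to $K'$ by $z\in K'^\times$. By \eqref{E:change}, we have $\lambda(x\wedge\langle\chi,a\rangle_v)=0$ for all $v\in\Sigma$. Hence $\chi\cup u$ is everywhere locally trivial for each $u\in\Hom(\Gal(L/K),A)$. By local class field theory, $z$ is everywhere locally a norm from $L'$.

By Tate's computation \cite[Ch.~VII, \S11.4]{CF}, the group
\[
D=\bigl(K'^\times\cap N_{L'/K'}(\mathbb A_{L'}^\times)\bigr)\big/N_{L'/K'}(L'^\times)
\]
is canonically the quotient of $H_2(\Gal(L'/K'),\Z)$ by the images of the groups $H_2(-,\Z)$ of the decomposition subgroups. If $\mu_p\subset K$, then $K'=K$, and fullness makes one decomposition subgroup equal to the whole Galois group. So $D=0$ and $z$ is a global norm.

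Now let $\mu_p\not\subset K$. As $L'/K$ is abelian, $\Gal(K'/K)$ acts trivially on $H_2(\Gal(L'/K'),\Z)$, hence on $D$. It then acts trivially on the quotient $\bar D$ of $D$ by the image of $K'^{\times q}$. On the other hand, $\chi$ is defined over $K$, so $\Gal(K'/K)$ acts on the class of $z$ in $\bar D$ through the cyclotomic character. This character is nontrivial modulo $p$, so the class of $z$ vanishes.

In both cases, the restriction of $\chi$ to $K'$ is a corestriction from $L'$. Therefore $[K':K]\chi$ is a corestriction from $L'$, and so is $\chi$.
\end{proof}

At the places of $S$ we will use the following statement.

\begin{lemma}\label{L:sympl}
Let $H$ be a free $A$-module of rank greater than $2d$ with a perfect alternating form, and let $a,a'\in H\otimes V$. Define $\omega$, $\langle\chi,a\rangle$ and fullness as above.

{\rm(a)} One can make $a$ full by $d$ substitutions $a\mapsto a+\chi\otimes e_i$ with $\langle\chi,a\rangle=0$.

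{\rm(b)} If $a$ is full and $x,y\in V$, there is $\chi\in H$ such that $\langle\chi,a\rangle=y$ and $a+\chi\otimes x$ is full.

{\rm(c)} If $a$ and $a'$ are full and $\omega(a)=\omega(a')$, one can pass from $a$ to $a'$ through full elements by at most $2d$ substitutions $a\mapsto a+\chi\otimes x$ with $\langle\chi,a\rangle\in Ax$.
\end{lemma}

\begin{proof}
See the appendix.
\end{proof}

Lemma \ref{L:approx} with $M=A$ gives a version of the classical theorem on elements with prescribed Hilbert symbols:

\smallskip
\noindent$(*)$ \emph{Let $U\subset H^1(K,A)$ be a finite subgroup, let $T\subset\Sigma$ be finite, and let $\chi_v\in H^1(K_v,A)$ for $v\in T$. If $\mu_p\subset K$, assume that $\sum_{v\in T}\langle\chi_v,u\rangle_v=0$ for all $u\in U$. Then some $\chi\in H^1(K,A)$ restricts to all the $\chi_v$ and satisfies $\langle\chi,u\rangle_v=0$ for all $u\in U$ and $v\in\Sigma\setminus T$.}
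\smallskip

\noindent To see this, let $L$ be the field cut out by $U$, and enlarge $T$ by prescribing zero at the added places. At each remaining place, either $u$ is trivial or both $\chi$ and $u$ are unramified.

\medskip
\noindent\emph{The image.} If $\mu_p\subset K$, the reciprocity law gives $\sum_{v\in\Sigma}\omega_v(a)=0$. By Lemma \ref{L:inv}, the invariants at $S$ then have sum zero.

Conversely, lift the desired invariants to elements $w_v\in W$ for $v\in S$, with $\sum w_v=0$ if $\mu_p\subset K$. Starting from $0$ and using Lemma \ref{L:sympl}(a), (b) and \eqref{E:change}, we find $a^v\in H^1(K_v,V)$ with $\omega_v(a^v)=w_v$. Choose $a_1,\dots,a_d\in H^1(K,A)$ successively, applying $(*)$ to $U=\langle a_1,\dots,a_{i-1}\rangle$, $T=S$ and $\chi_v=a_i^v$. The resulting $a$ satisfies $\omega_v(a)=w_v$ on $S$ and $\omega_v(a)=0$ on $\Sigma\setminus S$. It is therefore admissible, and its lifts have the desired invariants.

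\medskip
\noindent\emph{The fibres.} Let $a$ and $a'$ be admissible, with $\omega_v(a)\equiv\omega_v(a')\bmod W_0$ for $v\in S$. We will join their lifts by a number of elementary twists bounded in terms of $G$ and $|S|$. By Proposition \ref{P:1}, this proves both the injectivity and the last assertion of the theorem.

If $\mu_p\subset K$, fix $v_0\in S$, and call an admissible element \emph{good} if it is full at $v_0$. If $\mu_p\not\subset K$, call every admissible element good, and disregard Steps 1 and 4 and all references to $v_0$. By Lemma \ref{L:norm}, any substitution $a\mapsto a+\chi\otimes x$ between good elements is realized by an elementary twist.

\smallskip
\emph{Step 1. We may assume that $a$ and $a'$ are good.} A class $\chi_0\in H^1(K_{v_0},A)$ with $\langle\chi_0,a\rangle_{v_0}=0$ is a local norm from the field cut out by $a$. By weak approximation, it is the restriction of a global norm $\chi$ from that field. Lemma \ref{L:norm}(a) thus realizes each substitution of Lemma \ref{L:sympl}(a) at $v_0$ by an elementary twist.

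\smallskip
Before continuing, we observe that local substitutions away from $v_0$ can be globalized. Let $a$ be good, let $x\in V$, and let $T\subset\Sigma\setminus\{v_0\}$ be finite. Suppose that $\chi_v\in H^1(K_v,A)$ satisfy $x\wedge\langle\chi_v,a\rangle_v\in W$ for $v\in T$. By Lemma \ref{L:sympl}(b), choose $\chi_{v_0}$ such that $a+\chi_{v_0}\otimes x$ is full and
\[
\langle\chi_{v_0},a\rangle_{v_0}=-\sum_{v\in T}\langle\chi_v,a\rangle_v .
\]
Apply $(*)$ to $T\cup\{v_0\}$ and $U=\langle a_1,\dots,a_d\rangle$. By \eqref{E:change}, the resulting element $a+\chi\otimes x$ is good. It has the prescribed components on $T$, and it has the same $\omega_v$ as $a$ outside $T\cup\{v_0\}$.

\smallskip
\emph{Step 2. We may assume that $\omega_v(a)=\omega_v(a')=0$ for $v\in\Sigma\setminus S$.} Let $T$ be the finite set of $v\in\Sigma\setminus S$ with $\omega_v(a)\neq0$. Write $a$ in the form \eqref{E:tame} at each of them. For a fixed $x\in V$, globalize $\chi_v=-\alpha$ at the places where the first vector in \eqref{E:tame} is $x$, and $\chi_v=0$ at the other places of $T$. This makes $\omega_v$ vanish at the former places. At most $|V|$ substitutions are needed, however large $T$ is. We treat $a'$ in the same way.

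\smallskip
\emph{Step 3. We may also assume that $a$ and $a'$ agree at each $v\in S\setminus\{v_0\}$.} Their restrictions at $v$ are joined by a bounded number of substitutions along which $\omega_v$ stays in $W$. Namely, make both full by Lemma \ref{L:sympl}(a). Write the difference of their values of $\omega_v$ as a sum of at most $|W_0|$ elements $x\wedge y\in W$, and add these one at a time using (b). Then apply (c). We globalize this chain with $T=S\setminus\{v_0\}$, prescribing zero at the places other than $v$.

\smallskip
\emph{Step 4. We may also assume that they agree at $v_0$.} Reciprocity now gives $\omega_{v_0}(a)=\omega_{v_0}(a')$. Consider a substitution $a\mapsto a+\chi_{v_0}\otimes x$ from Lemma \ref{L:sympl}(c). Apply $(*)$ with $T=S$, with $\chi_v=0$ for $v\ne v_0$, and with
\[
U=\{\ell\circ a\ :\ \ell\in\Hom(V,A),\ \ell(x)=0\}.
\]
Its hypothesis holds because $\langle\chi_{v_0},a\rangle_{v_0}\in Ax$. For $v\in\Sigma\setminus S$, the vector $\langle\chi,a\rangle_v$ is killed by every such $\ell$, hence lies in $Ax$. By \eqref{E:change}, no $\omega_v$ changes.

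\smallskip
\emph{Step 5. Conclusion.} For $i=1,\dots,d$ in turn, apply $(*)$ with $T=S$, with $\chi_v$ the restriction of $a_i$, and with $U$ generated by all current coordinates of $a$ and $a'$. The hypothesis holds by reciprocity, since $a$ and $a'$ agree on $S$ and $\omega_v(a)$ vanishes outside $S$. Replace both $a_i$ and $a_i'$ by the class obtained. These are substitutions with $x=e_i$. They change nothing on $S$ and keep $\omega_v$ zero outside $S$, so both elements remain good.

After $d$ rounds we have $a=a'$. Two lifts of $a$ are elementary twists of each other by Lemma \ref{L:norm}(a), which completes the proof. \hfill$\Box$

\section{Examples and Extensions}

\noindent\textbf{Example 1.} \emph{Every nilpotent group of odd order and class two has a parametric polynomial over $\Q$.} Apply case (i) to the Sylow subgroups and take the product of the resulting families. Let $f(T_1,\dots,T_n,Y)$ be the minimal polynomial of a primitive element for its function field, chosen integral over $\Q[T_1,\dots,T_n]$. By the density statement in Proposition \ref{P:1}, every Galois extension of $\Q$ with the given group is the splitting field of a separable specialization of $f$. If the Bogomolov multiplier is nonzero, the group nevertheless has no generic polynomial, even over $\mathbb C$ (\cite{Sal}, \cite[\S5.2]{JLY}). \hfill$\Box$

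\medskip
\noindent\textbf{Example 2.} \emph{The number of classes depends on how $p$ decomposes in $K$.} Let $p\geq11$, and let $G$ be the group of exponent $p$ and order $p^9$ with $V=G^{\rm ab}=\mathbb F_p^4$ and
\[
W=\langle e_1\wedge e_2+e_3\wedge e_4\rangle .
\]
This is a group of the kind considered in \cite{Sal}. Here $W_0=0$, so $|B|=p$. There is one class over $\Q$ and one over $\Q(\mu_p)$. Over an extension of $\Q(\mu_p)$ with $r$ places above $p$, there are exactly $p^{r-1}$ classes. The field $\Q((-p)^{1/(p-1)})$ does not contain $\mu_p$, but its only $p$-adic completion does, so there are exactly $p$ classes over it. \hfill$\Box$

\medskip
Our argument also computes the local sets at the places of $S$.

\begin{proposition}
Under assumption {\rm(ii)}, the map $\inv_v\colon H^1(K_v,G)/R\to B$ is bijective for every $v\in S$.
\end{proposition}

\begin{proof}
The map is well defined by Lemma \ref{L:inv}, and it is surjective by Lemma \ref{L:sympl}(a), (b). Over $K_v$, Lemma \ref{L:norm} holds without any fullness assumption, because only local norms are involved. So the local chain of Step 3 consists of elementary twists, and Proposition \ref{P:1} gives injectivity.
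\end{proof}

We have no result for $p=2$ or for groups of class greater than two. When $S$ is nonempty, we also do not know the answer if $p\leq2d$ or $\mu_q\not\subset K(\mu_p)$. The inequality $p>2d$ was used only to apply Lemma \ref{L:sympl}, so it can be replaced by the condition that $[K_v:\Q_p]+2>2d$ for all $v\in S$. It would be interesting to know whether the local-global principle holds without any such condition.

\bigskip
\centerline{\sc Appendix. Substitutions in a symplectic module.}
\medskip

\noindent\emph{Proof of Lemma \ref{L:sympl}.} Let $n$ be the rank of $H$. The kernel $a^\perp$ of $\langle\,\cdot\,,a\rangle\colon H\to V$ contains a free direct summand of $H$ of rank $n-d>d$. Hence every coset of $a^\perp$ contains an element whose reduction modulo $p$ lies outside the span of the reductions of $a_1,\dots,a_d$.

(a) For $i=1,\dots,d$, add to $a_i$ such an element of the current $a^\perp$. After the $i$th substitution, the first $i$ coordinates are independent modulo $p$.

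(b) Since $a$ is full and the form is perfect, the solutions of $\langle\chi,a\rangle=y$ form a coset of $a^\perp$. Choose $\chi$ in this coset as above. Then $a_1,\dots,a_d,\chi$ are independent modulo $p$, so $a+\chi\otimes x$ is full.

(c) We follow the usual proof of Witt's theorem by transvections. For $c\in A^\times$ and $\chi\in H$, the map $h\mapsto h+c\langle\chi,h\rangle\chi$ is an isometry of $H$. It sends $a$ to $a+\chi\otimes x$ with $x=c\langle\chi,a\rangle$, so it is a substitution of the required kind.

Suppose that $a_j=a'_j$ for $j<i$. The solutions $b\in H$ of
\[
\langle a_j,b\rangle=\langle a_j,a_i\rangle=\langle a_j,a_i'\rangle\qquad(j<i)
\]
reduce modulo $p$ onto an affine space. By fullness, both $\langle a_i,b\rangle$ and $\langle a_i',b\rangle$ are nonconstant on this space. As $p\geq3$, we can choose a solution $b$ for which both are units. The transvection with $\chi=b-a_i$ and $c=\langle b,a_i\rangle^{-1}$ sends $a_i$ to $b$. The one with $\chi=a_i'-b$ and $c=\langle a_i',b\rangle^{-1}$ sends $b$ to $a_i'$. Both fix $a_1,\dots,a_{i-1}$, and induction on $i$ finishes the proof. \hfill$\Box$

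\begin{thebibliography}{99}

\bibitem{Bog} F.~A.~Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. \textbf{30} (1988), 455--485.

\bibitem{CF} J.~W.~S.~Cassels and A.~Fr\"ohlich (eds.), \emph{Algebraic Number Theory}, Academic Press, 1967.

\bibitem{CTS1} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 175--229.

\bibitem{CTS2} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987), 148--205.

\bibitem{DKLN} P.~D\`ebes, J.~K\"onig, F.~Legrand and D.~Neftin, \emph{On parametric and generic polynomials with one parameter}, arXiv:2102.07465.

\bibitem{DLN} C.~Demarche, G.~Lucchini Arteche and D.~Neftin, \emph{The Grunwald problem and approximation properties for homogeneous spaces}, Ann. Inst. Fourier \textbf{67} (2017), 1009--1033.

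\bibitem{Gille} P.~Gille, \emph{$R$-\'equivalence sur les $G$-rev\^etements sur les corps locaux non archim\'ediens}, J. Number Theory \textbf{91} (2001), 284--292.

\bibitem{HW} Y.~Harpaz and O.~Wittenberg, \emph{Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse}, J. Amer. Math. Soc. \textbf{33} (2020), 775--805.

\bibitem{JLY} C.~U.~Jensen, A.~Ledet and N.~Yui, \emph{Generic Polynomials}, Cambridge University Press, 2002.

\bibitem{KN} J.~K\"onig and D.~Neftin, \emph{The local dimension of a finite group over a number field}, arXiv:2007.05383.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem{Sal} D.~J.~Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\end{thebibliography}

\end{document}
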